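# Heterogeneous thin films with directors: the Γ-limit in all regimes without convexity, and nonlocality for elastic materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreisbeck and Krömer computed the Γ-limit for simultaneous homogenization and dimension reduction of $\mathcal A$-free fields when the density is convex and its period $\varepsilon^\alpha$ is much smaller than the thickness $\varepsilon$. We compute the limit for every $\alpha>0$, without convexity, for a larger class of operators, and on any bounded open cross-section. We also prove the conjecture of Bouchitté, Fonseca and Mascarenhas that the limit can be nonlocal for a homogeneous film. It is nonlocal for every isotropic elastic material with a single nondegenerate well, arbitrarily close to the natural state.

## 1. Introduction

Let $d\ge2$, $n=d-1$, $1<p<\infty$ and $I=(0,1)$. Let $\omega\subset\mathbb R^n$ be bounded and open, and write $x=(x',t)\in\Omega=\omega\times I$. Let
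$$\mathcal A=\sum_{k=1}^dA^{(k)}\partial_k=\mathcal A'+A^{(d)}\partial_d$$
act on $\mathbb R^m$-valued fields. Throughout, its symbol $\mathbb A(\xi)$ has constant rank $r$ for $\xi\neq0$. Put $\mathcal A_\varepsilon=\mathcal A'+\varepsilon^{-1}A^{(d)}\partial_t$.

For thicknesses $\varepsilon_j\to0$ and periods $\delta_j\to0$, set $h_j=\varepsilon_j/\delta_j$ and
$$F_j(u)=\int_\Omega f\Big(\frac{x'}{\delta_j},h_jt,u\Big)dx\quad\text{if }\mathcal A_{\varepsilon_j}u=0\text{ in }\Omega,$$
with $F_j(u)=\infty$ otherwise. Γ-limits are sequential and refer to weak convergence in $L^p(\Omega;\mathbb R^m)$.

As in [KK, Definition 1.1], a functional $F$ is *local* if there is $g:\Omega\times\mathbb R^m\to[0,\infty]$ with $F(u)=\int_\Omega g(x,u(x))\,dx$ whenever $F(u)<\infty$.

### 1.1 Previous results

* Kreisbeck and Krömer [KK] take $\delta_j=\varepsilon_j^\alpha$ and a convex, differentiable $f$. For $\alpha>1$ they obtain the limit $\int_\Omega f_{\rm hom}(u)$. Their upper bound uses an extension property (A3) and the condition
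$$\mathbb A'(\xi')\,(A^{(d)})^\dagger\,\mathbb A'(\xi')=0\quad\text{for all }\xi'\in\mathbb R^n,\tag{A4}$$
where $\dagger$ denotes the pseudoinverse. For $\alpha\le1$ they give a nonlocal example, but do not identify the limit or prove that it exists.
* Kreisbeck and Rindler [KR] treat nonconvex densities without homogenization, under (A3) and (A4). They obtain upper and lower bounds that differ in general.
* Bouchitté, Fonseca and Mascarenhas [BFM] identify the limit for gradients and homogeneous nonconvex densities. They conjecture that it can be nonlocal. The question is recorded as open in [KR] and [KK], and I know of no later solution.
* For gradients, nonconvex heterogeneous films are treated in [S, BFF] without the director, and in [BF] with only its thickness average.

### 1.2 The Γ-limit

**The density.** We assume that $f:\mathbb R^d\times\mathbb R^m\to[0,\infty)$ is Borel, $\mathbb Z^d$-periodic in its first variable, and satisfies
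$$c|a|^p-C\le f(y,a)\le C(1+|a|^p),\qquad |f(y,a)-f(y,\tilde a)|\le C(1+|a|+|\tilde a|)^{p-1}|a-\tilde a|.\tag{H}$$
The hypotheses of [KK] imply (H), by [KK, Remark 2.1].

We consider three regimes: $h_j\to h=\infty$, $h_j\equiv h\in(0,\infty)$, and $h_j\to h=0$. They include $\alpha>1$, $\alpha=1$ and $\alpha<1$ respectively. If $h=0$, the film samples only small values of $y_d$. In that regime we also assume that $f(y',s,a)\to f(y',0,a)$ as $s\downarrow0$, for a.e. $y'$ and all $a$.

**The operator.** Let $V_-=\ker A^{(d)}$ and $V_+=V_-^\perp$, and split $u=(u_+,u_-)$ accordingly. With $S=(A^{(d)})^\dagger$, define first-order operators in $x'$ by
$$S\mathcal A'u=B_+u_++B_-u_-,\qquad Du_+=(1-A^{(d)}S)\mathcal A'u_+ .$$
We use the same letters for their symbols, and assume:
$$N(\xi')=\bigcap_{k\ge0}\ker D(\xi')B_+(\xi')^k\quad\text{has constant dimension for }\xi'\neq0.\tag{T}$$
Condition (T) follows from (A4), by Lemma 1. It also holds if $d=2$, by homogeneity, and if $\mathbb A(\xi)$ is onto, since then $D=0$. Thus it covers the divergence on symmetric matrices, for which $B_+B_-\ne0$ and (A4) fails.

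For $\varepsilon\ge0$, call $u$ **$\varepsilon$-free** if
$$\partial_tu_++\varepsilon(B_+u_++B_-u_-)=0,\qquad DB_+^ku_+=0\quad(k\ge0).\tag{1}$$
For $\varepsilon>0$ this is equivalent to $\mathcal A_\varepsilon u=0$, again by Lemma 1.

**The limit space.** Consider all $v\in C((-\rho,\rho);L^p(\omega;\mathbb R^m))$, with $\rho>0$ arbitrary, such that $\mathcal Av=0$. Let $Z$ be the $L^p(\omega)$-closure of their slices $v_+(\cdot,0)$. Put
$$\mathcal U_0=\{u\in L^p(\Omega;\mathbb R^m):u_+\text{ is independent of }t\text{ and belongs to }Z\}.$$
Under the hypotheses of [KK] this is their limit space. If $B_+=0$ (as for curl) or $D=0$, it is the space of $0$-free fields. Both facts are proved in Lemma 2.

**Cell problems.** The space of thickness profiles is
$$\mathcal P=\{b\in L^p(I;\mathbb R^m):b_+\text{ is constant}\}.$$
Write $\langle\cdot\rangle$ for the mean in the in-plane variable. For $0\le h<\infty$, let $\mathcal W_h$ consist of the $h$-free fields $w$ on $\mathbb R^n\times I$ that are $k\mathbb Z^n$-periodic for some $k\in\mathbb N$, are $p$-integrable on a cell, and satisfy $\langle w(\cdot,t)\rangle=0$ for a.e. $t$. For a homogeneous density $g$, put
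$$\mathcal Mg(b)=\inf_{w\in\mathcal W_1}\Big\langle\int_Ig\big(b(t)+w(y',t)\big)dt\Big\rangle .$$
Finally, as in [BFL], $f_{\rm hom}(a)$ is the infimum of the mean of $f(y,a+v(y))$ over mean-zero $\mathcal A$-free $v\in L^p_{\rm loc}(\mathbb R^d)$ that are $k\mathbb Z^d$-periodic for some $k$.

**Theorem A.** *Under these assumptions, $F_j$ Γ-converges to*
$$F(u)=\int_\omega\Phi_h\big(u(x',\cdot)\big)\,dx'\quad\text{for }u\in\mathcal U_0,\qquad F(u)=\infty\quad\text{otherwise},$$
*where*
$$\begin{aligned}
\Phi_\infty(b)&=\mathcal Mf_{\rm hom}(b),\\
\Phi_h(b)&=\inf_{w\in\mathcal W_h}\Big\langle\int_If\big(y',ht,b(t)+w(y',t)\big)dt\Big\rangle\qquad(0<h<\infty),\\
\Phi_0(b)&=\inf_{w\in\mathcal W_0}\big\langle\Psi\big(y',b+w(y',\cdot)\big)\big\rangle,\qquad\Psi(y',\cdot)=\mathcal M[f(y',0,\cdot)].
\end{aligned}$$

**Corollary.** *(i) For $h=\infty$, the formula $F(u)=\int_\Omega f_{\rm hom}(u)$ of [KK] holds on $\mathcal U_0$ if and only if*
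$$f_{\rm hom}(a)\le\langle f_{\rm hom}(a+w)\rangle\quad\text{for all }a\in\mathbb R^m\text{ and all }t\text{-independent }w\in\mathcal W_0.\tag{2}$$
*(ii) If $f(y,\cdot)$ is convex, then (2) holds. Moreover, the middle formula of Theorem A is then valid for $h=0$ too, and period $k=1$ suffices in it.*

For gradients, (2) is cross-quasiconvexity. Part (ii) recovers the Γ-convergence theorem of [KK] and identifies the limits left undetermined there.

### 1.3 Nonlocality for homogeneous elastic films

Let $W:\mathbb R^{d\times d}\to[0,\infty]$ be Borel, and assume:

* **(W1)** $W(RM)=W(M)$ for all $R\in SO(d)$.
* **(W2)** $W(M)\ge c\operatorname{dist}^2(M,SO(d))$.
* **(W3)** $W(\mathrm{Id}+G)=q(G)+o(|G|^2)$, where $q(G)=\mathbb CG:G$ and $\mathbb C$ is self-adjoint.
* **(W4)** For some unit vector $e\perp e_d$, the matrix $P=e\otimes e+e_d\otimes e_d$ satisfies $(\mathbb CP)e_d\ne0$.

Given (W1)–(W3), condition (W4) holds for every isotropic or cubic material. For any other material it holds for almost every orientation of the film (see §5).

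Define $E_j(U)=\int_\Omega W(U)$ if $U=(\nabla'y\,|\,\varepsilon_j^{-1}\partial_ty)$ for some $y\in W^{1,p}(\Omega;\mathbb R^d)$, and $E_j(U)=\infty$ otherwise. Let $E^-$ and $E^+$ be the lower and upper Γ-limits.

**Theorem B.** *Under (W1)–(W4), no functional $E$ with $E^-\le E\le E^+$ is local. Locality fails in every $L^\infty$-neighbourhood of $\mathrm{Id}$.*

The choice $W=\operatorname{dist}^2(\cdot,SO(3))$, $p=2$, proves the conjecture of [BFM]. It also shows that the locality proved in [KK] for $\alpha>1$ fails without convexity.

No upper growth bound is needed. In particular, Theorem B applies to polyconvex energies that are infinite for $\det M\le0$, such as $|M|^2-d-2\log\det M$. Its proof is independent of Theorem A.

## 2. The differential constraint

Put $Y=(0,1)^n$ and $\mathbb T=\mathbb R^n/\mathbb Z^n$. "Equi-integrable" always means $p$-equi-integrable. We use three elementary facts:

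* If $w$ is $h$-free, then $w(\lambda x',t)$ is $(h/\lambda)$-free.
* Elements of $\mathcal P$ are $\varepsilon$-free for every $\varepsilon$.
* If $w$ is periodic and $\varepsilon$-free, then $\langle w\rangle\in\mathcal P$.

**Lemma 1.** *(a) One has $DB_+^kB_-=0$ for all $k\ge0$. Up to an isomorphism of the target space,*
$$\mathbb A(\xi',\zeta)a=\big((\zeta+B_+(\xi'))a_++B_-(\xi')a_-,\ D(\xi')a_+\big).\tag{3}$$
*For $\varepsilon>0$, (1) is equivalent to $\mathcal A_\varepsilon u=0$.*

*(b) For $(\xi',\zeta)\neq0$, the range of (3) contains $N(\xi')\times\{0\}$.*

*(c) Condition (A4) implies (T).*

*Proof.* (a) The isomorphism $z\mapsto(Sz,(1-A^{(d)}S)z)$ gives (3), except for a possible term $D_1(\xi')a_-$ in the second component. For large $|\zeta|$, the kernel of the first component has dimension $\dim V_-=m-r$. By the constant-rank property, it equals $\ker\mathbb A(\xi',\zeta)$. Hence $D_1=D(\zeta+B_+)^{-1}B_-$. Expanding in $1/\zeta$ gives $D_1=0$ and $DB_+^kB_-=0$.

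For the last assertion, apply $DB_+^k$ to the first equation in (1) and use induction on $k$.

(b) The space $N=N(\xi')$ is $B_+$-invariant and contains $\operatorname{im}B_-$. So the first component of (3) maps $N\times V_-$ into $N$, and the second vanishes there. The kernel of this restriction has dimension at most $m-r=\dim V_-$. It is therefore onto $N$.

(c) Applying $1-A^{(d)}S$ to (A4) gives $DB_+=0$. Thus $\operatorname{im}(B_+|B_-)\subset\ker D=N$. By (b) with $\zeta=0$, equality holds for $\xi'\ne0$. So $\dim N$ is both upper and lower semicontinuous on $\mathbb R^n\setminus\{0\}$. Being even in $\xi'$, it is constant. ∎

From now on $\mathbb A$ has the form (3).

**Lemma 2.** *(a) Every periodic $0$-free field is a strong limit, as $\varepsilon\to0$, of $\varepsilon$-free fields with the same period and the same in-plane mean.*

*(b) Weak limits of $\varepsilon_j$-free fields on $\Omega$ lie in $\mathcal U_0$. Every element of $\mathcal U_0$ is a strong limit of such fields.*

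*(c) Under the hypotheses of [KK], $\mathcal U_0$ is their limit space. If $B_+=0$ or $D=0$, it is the space of $0$-free fields on $\Omega$.*

*Proof.* In each setting, the strong limits form a closed subspace.

(a) By Fejér approximation it suffices to treat one mode $e^{i\xi'\cdot x'}(a_+,a_-(t))$, with $a_+\in N(\xi')\otimes\mathbb C$. Keep $a_-$, and replace $a_+$ by the solution of
$$\dot a_+^\varepsilon+i\varepsilon(B_+a_+^\varepsilon+B_-a_-)=0,\qquad a_+^\varepsilon(0)=a_+ .$$
This solution stays in $N(\xi')\otimes\mathbb C$ and converges uniformly to $a_+$. The zero mode is unchanged.

(b) Let $u_j\rightharpoonup u$ with $u_j$ $\varepsilon_j$-free. Then $\partial_tu_+=0$. Take $\phi\in C_c^\infty(I)$ with integral $1$. The field
$$v_j(x',s)=\int_I u_j(x',t)\phi(t-s/\varepsilon_j)\,dt$$
is $\mathcal A$-free for small $|s|$, and $v_{j,+}(\cdot,0)\rightharpoonup u_+$. Since $Z$ is a closed subspace, $u_+\in Z$.

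Conversely, let $v$ be as in the definition of $Z$. Then $v(x',\varepsilon_jt)$ is $\varepsilon_j$-free and converges strongly to $v(x',0)$. Every field $(0,u_-)$ is a strong limit by (a), applied on a large torus. These two families span a dense subspace of $\mathcal U_0$.

(c) By [KK, Lemma 2.4], their limit space is the set of weak limits, so (b) applies. Elements of $\mathcal U_0$ are always $0$-free. If $B_+=0$ and $Dz=0$, then $(z(x'),0)$ is $\mathcal A$-free, so $z\in Z$. If $D=0$, extend periodically and use (a). ∎

The next lemma is the main tool. It produces exactly constrained fields on a slab, with no periodicity in $t$ and with bounds independent of $\varepsilon$. For fields on $U\times I$, write $\|w\|_{-1}=\|w\|_{L^p(I;W^{-1,p}(U))}$.

**Lemma 3.** *For $\varepsilon\ge0$ there are linear operators $\mathcal R_\varepsilon$, with values in the $\varepsilon$-free fields on $\mathbb T\times I$, that are bounded on $L^s(\mathbb T\times I)$ uniformly in $\varepsilon$ for each $1<s<\infty$. If $U\subset Y$ is open, $\eta\in C_c^\infty(U)$, and $w$ is $\varepsilon$-free on $U\times I$, then*
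$$\|(1-\mathcal R_\varepsilon)(\eta w)\|_p\le C_\eta\big(\varepsilon\|w\|_p+\|w_+\|_{-1}\big).\tag{4}$$

*Proof.* **Tangential correction.** Let $\Pi$ be the Fourier multiplier in $x'$ whose symbol is the orthogonal projection onto $N(\xi')$. Note that $N(0)=V_+$.

By Cayley–Hamilton, $N(\xi')$ is the kernel of the matrix $K(\xi')$ with block rows $DB_+^k$, $0\le k<r$. By (T), $K$ has constant rank on the unit sphere. There $K^\dagger$ is smooth and $1-\Pi=K^\dagger K$. Consequently
$$1-\Pi(\xi')=\sum_{k<r}M_k(\xi')D(\xi')B_+(\xi')^k\qquad(\xi'\ne0),$$
with $M_k$ smooth and homogeneous of degree $-k-1$. By Mikhlin's theorem, $\Pi$ is bounded on each $L^s$, and
$$\|(1-\Pi)z\|_{L^p(\mathbb T)}\le C\sum_{k<r}\|DB_+^kz\|_{W^{-k-1,p}(\mathbb T)}.$$
For a.e. $t$ we have $DB_+^k(\eta w_+)=[DB_+^k,\eta]w_+$. The commutator has order at most $k$, and its coefficients are compactly supported in $U$. Thus
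$$\|(1-\Pi)(\eta w_+)\|_p\le C_\eta\|w_+\|_{-1}.\tag{5}$$
For $\varepsilon=0$, the operator $\mathcal R_0u=(\Pi\int_Iu_+\,dt,\ u_-)$ now has all the required properties.

**Normal correction.** Let $\varepsilon>0$. For a field $v$ on $\mathbb T\times I$, let $v^e$ and $v^o$ be its even and odd $2$-periodic extensions in $t$. Put
$$g[v]=\partial_tv_+^e+\varepsilon(B_+v_+^o+B_-v_-^o).$$
This distribution is odd in $t$, so its Fourier coefficients vanish at $\zeta=0$. Define $Tv$ by
$$\widehat{Tv}(\xi',\zeta)=-i\,\mathbb A(\varepsilon\xi',\zeta)^\dagger\big(\widehat{g[v]}(\xi',\zeta),0\big).$$
The multipliers acting here on $v^e$ and $v^o$ have the form $M(\varepsilon\xi',\zeta)$, with $M$ smooth and $0$-homogeneous. Multiplier norms on $\mathbb R^d$ are invariant under invertible linear changes of variables. Mikhlin's theorem and transference therefore bound $T$ on $L^s$ uniformly in $\varepsilon$, as for the projections in [KR].

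Set
$$\mathcal R_\varepsilon u=(v-Tv)|_{\mathbb T\times I},\qquad v=(\Pi u_+,u_-).$$
For this $v$, the Fourier coefficients of $g[v]$ lie in $N(\xi')\otimes\mathbb C$. By Lemma 1(b), $z=Tv$ solves
$$\partial_tz_++\varepsilon(B_+z_++B_-z_-)=g[v],\qquad Dz_+=0.$$
The field $v$ solves the same equations in $\mathbb T\times I$. Hence $\mathcal R_\varepsilon u$ is $\varepsilon$-free.

By (5) and the boundedness of $T$, it remains to bound $T(\eta w)$. Each $x'$-Fourier coefficient of $\eta w_+$ lies in $W^{1,p}(I)$. Its even extension therefore has the odd extension of its derivative as derivative. This gives
$$g[\eta w]=\varepsilon\big(B_+(\nabla\eta)w_++B_-(\nabla\eta)w_-\big)^o .$$
On frequencies with $\zeta\neq0$, write $\mathbb A(\varepsilon\xi',\zeta)^\dagger=[\zeta\,\mathbb A(\varepsilon\xi',\zeta)^\dagger]\,\zeta^{-1}$. The first factor is a uniformly bounded multiplier, and the second is integration in $t$. So $\|T(\eta w)\|_p\le C_\eta\varepsilon\|w\|_p$. ∎

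**Lemma 4.** *Let $0\le\varepsilon_j\to0$, let $U\subset Y$ be open, and let $A\subset U$ be measurable. Let $w_j$ be $\varepsilon_j$-free on $U\times I$ and bounded in $L^p$, with $w_{j,+}\rightharpoonup0$.*

*(a) One has $(1-\mathcal R_{\varepsilon_j})(\chi_Aw_j)\to0$ in $L^s$ for $1<s<p$. If $(w_j)$ is equi-integrable, the convergence holds in $L^p$.*

*(b) Along a subsequence, there are equi-integrable $\varepsilon_j$-free fields $\tilde w_j$ on $\mathbb T\times I$ with $\tilde w_j-\chi_Aw_j\to0$ in measure.*

*Proof.* (a) By compact embedding, $\int_Iw_{j,+}\,dt\to0$ in $W^{-1,p}(U)$. By (1), $\|\partial_tw_{j,+}\|_{-1}\le C\varepsilon_j$. Hence $\|w_{j,+}\|_{-1}\to0$, and (4) proves the claim with $\eta\in C_c^\infty(U;[0,1])$ in place of $\chi_A$.

Now let $\eta\to\chi_A$ in measure. By Hölder's inequality, $\sup_j\|(\eta-\chi_A)w_j\|_s\to0$ for $s<p$. In the equi-integrable case this also holds for $s=p$. The uniform bounds on $\mathcal R_{\varepsilon_j}$ finish the proof.

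(b) We follow [FM, Lemma 2.15]. Along a subsequence, truncation at suitable levels tending to infinity gives equi-integrable $w_j'$ with $w_j'-w_j\to0$ in $L^s$ for $s<p$. Put $\tilde w_j=\mathcal R_{\varepsilon_j}(\chi_Aw_j')$. The convergence follows from (a).

For equi-integrability, split $w_j'$ into a uniformly bounded part and a part that is uniformly small in $L^p$. Then use the bounds for $\mathcal R_{\varepsilon_j}$ on $L^{2p}$ and $L^p$. ∎

By scaling, Lemmas 3 and 4 hold with any fixed cube in place of $Y$.

## 3. Cell functionals and choice of scales

Let $G:\mathbb R^n\times L^p(I;\mathbb R^m)\to[0,\infty)$ be measurable and $\mathbb Z^n$-periodic in $y'$. Suppose it satisfies (H), with $L^p(I)$-norms in place of absolute values. For $0\le h<\infty$, define
$$\mathcal H_hG(b)=\inf_{w\in\mathcal W_h}\langle G(y',b+w(y',\cdot))\rangle .$$

**Lemma 5.** *The functional $\mathcal H_hG$ satisfies (H) in the same sense. It is weakly sequentially lower semicontinuous on $\mathcal P$.*

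*Proof.* The growth bounds follow from the choice $w=0$ and from Jensen's inequality. By coercivity, the infimum may be restricted to $\langle\|w\|_{L^p(I)}^p\rangle\le C(1+\|b\|^p)$. Hölder's inequality then gives the Lipschitz bound.

The component $b_+$ ranges over a finite-dimensional space. So it suffices to prove midpoint convexity in $b_-$.

Let $b^1,b^2\in\mathcal P$ satisfy $b_+^1=b_+^2$, and put $b=(b^1+b^2)/2$. Take $w^1,w^2\in\mathcal W_h$ with a common period $k$. Split $Y$ at $x_1=1/2$ into halves $A_1,A_2$, and set
$$w_j=\sum_{i=1}^2\chi_{A_i}(x')\big(b^i-b+w^i(2jkx',t)\big).$$
Then $\langle w_j\rangle=0$. Lemma 4(a) applies to each summand with parameter $h/(2jk)$. After applying $\mathcal R_{h/(2jk)}$ and subtracting the in-plane mean, we obtain $\tilde w_j$ with
$$\|\tilde w_j-w_j\|_p\to0,\qquad \tilde w_j\big(y'/(2jk),t\big)\in\mathcal W_h .$$
Testing with these fields gives $\mathcal H_hG(b)\le\frac12\sum_i\langle G(y',b^i+w^i)\rangle$. Take the infimum over $w^1,w^2$. ∎

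The first paragraph of this proof also shows that $f_{\rm hom}$ satisfies (H).

By Fejér approximation, there is a countable family $\{w^i\}\subset\mathcal W_1$ of trigonometric polynomials in $y'$, with coefficients in $L^p(I)$, that is dense for each period. This family suffices in the definition of $\mathcal Mg$. In particular, $\Psi$ is measurable in $y'$. Thus Lemma 5 applies to all three densities in Theorem A.

Next we choose a scale near which a given sequence does not oscillate. We use two settings:

1. $\mathbb R^d$ with measure $\varepsilon_j^{-1}dx$, when $h=\infty$.
2. $\mathbb T\times I$, when $h=0$ and $1/\delta_j\in\mathbb N$. Here averages and convolutions act on $x'$ only.

Let $\mathbb E_\lambda$ denote averaging over the cubes of the grid of mesh $\lambda$. Put $S_\tau v=\int\rho(z)v(\cdot+\tau z)\,dz$, where $\rho$ is a smooth probability density compactly supported in the open unit cube. Write $a_j\ll a_j'$ if $a_j/a_j'\to0$.

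**Lemma 6.** *Let $(v_j)$ be bounded in $L^p$. There are scales $\mu_j,\lambda_j\in\delta_j2^{\mathbb Z}$ with*
$$\min(\varepsilon_j,\delta_j)\ll\mu_j\ll\lambda_j\ll\max(\varepsilon_j,\delta_j)$$
*such that, for $\tau_j=\sqrt{\mu_j\lambda_j}$,*
$$\|\mathbb E_{\mu_j}v_j-\mathbb E_{\lambda_j}v_j\|_p+\|S_{\tau_j}v_j-\mathbb E_{\lambda_j}v_j\|_p\to0 .$$

*Proof.* We use the standard pigeonhole argument for martingales. Let $N_j\to\infty$ slowly enough that the permitted range contains $N_j+1$ scales in $\delta_j2^{\mathbb Z}$ with successive ratios $2^{N_j}$. The norms $\|\mathbb E_\lambda v_j\|_p$ decrease along these scales. So two successive scales $\mu_j<\lambda_j$ give norms differing by at most $C/N_j$. Since $\mathbb E_{\lambda_j}$ is a contraction,
$$\big\|\tfrac12(\mathbb E_{\mu_j}v_j+\mathbb E_{\lambda_j}v_j)\big\|_p\ge\|\mathbb E_{\lambda_j}v_j\|_p\ge\|\mathbb E_{\mu_j}v_j\|_p-C/N_j .$$
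Uniform convexity of $L^p$ gives the first convergence. The second follows from it and from the estimates
$$\|S_\tau(1-\mathbb E_\mu)v\|_p\le C\frac\mu\tau\|v\|_p,\qquad\|(S_\tau-1)\mathbb E_\lambda v\|_p\le C\Big(\frac\tau\lambda\Big)^{1/p}\|v\|_p .$$
The first estimate follows from Poincaré's inequality by duality. The second holds because $S_\tau$ changes a step function only within distance $\tau$ of the cube faces. ∎

By Jensen's inequality, averaging preserves equi-integrability. Poincaré's inequality and duality also give, on a unit cube and for $1/\gamma\in\mathbb N$,
$$\|w\|_{W^{-1,p}}\le C\big(\|\mathbb E_\gamma w\|_p+\gamma\|w\|_p\big).\tag{6}$$

## 4. Proof of Theorem A

Write $F_j(u;Q)$ for the energy integral over $Q\times I$. We prove two statements for every axis-parallel cube $Q\subset\mathbb R^n$ and every $b\in\mathcal P$.

**(L)** If $u_j$ is $\varepsilon_j$-free on $Q\times I$ and $u_j\rightharpoonup b$, then $\liminf F_j(u_j;Q)\ge|Q|\Phi_h(b)$.

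**(U)** For each $\sigma>0$ there is an equi-integrable sequence as in (L) with $\limsup F_j(u_j;Q)\le|Q|(\Phi_h(b)+\sigma)$.

### 4.1 (L) and (U) imply the theorem

By Lemma 2(b), only $u\in\mathcal U_0$ matters, and there are $\varepsilon_j$-free $z_j\to u$ strongly. Approximate $u\in L^p(\omega;\mathcal P)$ by a finite sum $u^\sharp=\sum\chi_Qb_Q$, where $b_Q\in\mathcal P$ and the disjoint cubes $Q\subset\omega$ nearly exhaust $\omega$.

Let $u_j\rightharpoonup u$ be $\varepsilon_j$-free. Apply (L) to $u_j-z_j+b_Q$ on each cube. By (H) and $f\ge0$,
$$\liminf F_j(u_j)\ge\sum|Q|\Phi_h(b_Q)-C\|u-u^\sharp\|_p .$$
The continuity of $\Phi_h$ in Lemma 5 gives the lower bound.

For the upper bound, let $b_Q+w_j^Q$ be the sequences from (U). On a torus whose cell contains $\omega$, Lemma 4(a) gives
$$u_j:=z_j+\mathcal R_{\varepsilon_j}\Big(\sum\chi_Qw_j^Q\Big)=u+\sum\chi_Qw_j^Q+o(1)\quad\text{in }L^p(\Omega).$$
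These fields are $\varepsilon_j$-free and converge weakly to $u$. Moreover,
$$\limsup F_j(u_j)\le\sum|Q|\big(\Phi_h(b_Q)+\sigma\big)+C\Big|\omega\setminus\bigcup Q\Big|+C\|u-u^\sharp\|_p .$$
By coercivity, $\limsup\|u_j\|_p$ and $C$ stay bounded as the approximation improves. The weak topology is metrizable on bounded sets, so a diagonal argument gives a recovery sequence.

### 4.2 A reduction of (L)

We may assume that **$Q=Y$, $1/\delta_j\in\mathbb N$, and $(u_j)$ is equi-integrable and $\varepsilon_j$-free on $\mathbb T\times I$.**

To see this, pass to a subsequence realizing the lower limit. Choose cubes $Q_j\subset Q$ with vertices in $\delta_j\mathbb Z^n$ and $|Q\setminus Q_j|\to0$. Rescale $Q_j$ to $Y$. This preserves $h_j$ and the weak limit $b$.

Then replace $u_j$ by $b+\tilde w_j$, where $\tilde w_j$ comes from Lemma 4(b) applied to $u_j-b$. The two fields are uniformly $o(1)$-close outside sets of vanishing measure. On those sets the new energy tends to zero, while the old energy is nonnegative. So the replacement does not increase the limiting energy.

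### 4.3 The regime $0<h<\infty$

The field $u_j(\delta_jy',t)-\langle u_j\rangle$ belongs to $\mathcal W_h$. Hence $F_j(u_j;Y)\ge\Phi_h(\langle u_j\rangle)$. Since $\langle u_j\rangle\rightharpoonup b$, Lemma 5 proves (L).

For (U), take $u_j=b+w(x'/\delta_j,t)$ with a nearly optimal $w\in\mathcal W_h$.

If the density $g$ is homogeneous, $F_j$ does not depend on $\delta_j$. We may then take $\delta_j=\varepsilon_j/h$ for any $h$. Thus (L) holds with $\mathcal Mg$ for every sequence of thicknesses. Comparing (L) and (U) for different $h$ gives
$$\mathcal Mg(b)=\inf_{w\in\mathcal W_h}\Big\langle\int_Ig(b+w)\,dt\Big\rangle\qquad(b\in\mathcal P,\ 0<h<\infty).\tag{7}$$
Letting $h\to0$ and using Lemma 2(a), we also get
$$\mathcal Mg(b)\le\Big\langle\int_Ig(b+w)\,dt\Big\rangle\qquad(b\in\mathcal P,\ w\in\mathcal W_0).\tag{8}$$

### 4.4 The regime $h=\infty$

**Proof of (L).** By [FM, Lemma 2.14], each periodic field $z$ on $(0,1)^d$ lies within $L^p$-distance $C\|\mathcal Az\|_{W^{-1,p}}+|\int z|$ of a periodic, mean-zero, $\mathcal A$-free field. Apply this to $z=\eta w$, where $w$ is $\mathcal A$-free in the cube and $\eta\in C_c^\infty((0,1)^d;[0,1])$. For all $k\in\mathbb N$ and $a\in\mathbb R^m$ we obtain
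$$f_{\rm hom}(a)\le\int_{(0,1)^d}f(ky,a+\eta w)\,dy+C_\eta(1+|a|+\|w\|_p)^{p-1}\|w\|_{W^{-1,p}}.\tag{9}$$

Put $v_j(x',x_d)=u_j(x',x_d/\varepsilon_j)$ on $Y\times(0,\varepsilon_j)$, and extend it by zero. Take the scales of Lemma 6 and set $\bar v_j=\mathbb E_{\lambda_j}v_j$. Let $X_j$ be the union of the $\lambda_j$-cubes contained in $Y\times(0,\varepsilon_j)$.

On each such cube apply (9), with $k=\lambda_j/\delta_j$, with $a=\bar v_j$, and with $w$ the rescaling of $v_j-\bar v_j$. Sum with respect to the measure $\varepsilon_j^{-1}dx$. By Hölder's inequality and (6), the error terms total at most
$$C_\eta\big(\|\mathbb E_{\mu_j}v_j-\bar v_j\|_p+\mu_j/\lambda_j\big)\to0 .$$
Replacing $\eta$ by $1$ changes the integrand on a set of measure at most $|\{\eta\ne1\}|$. By equi-integrability, the cost is uniformly small when this measure is small. Therefore
$$\liminf F_j(u_j;Y)\ge\liminf\frac1{\varepsilon_j}\int_{X_j}f_{\rm hom}(\bar v_j)=\liminf\frac1{\varepsilon_j}\int_{X_j}f_{\rm hom}(S_{\tau_j}v_j).\tag{10}$$

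Fix a cube $Q'\Subset Y$, and put $\varepsilon_j'=\varepsilon_j-\lambda_j$. For large $j$, the set $Q'\times(0,\varepsilon_j')$ lies in $X_j$ up to a null set, and $S_{\tau_j}v_j$ is $\mathcal A$-free there. So $(S_{\tau_j}v_j)(x',\varepsilon_j't)$ is $\varepsilon_j'$-free on $Q'\times I$. It converges weakly to $b$, because $\tau_j\ll\varepsilon_j$ and $\varepsilon_j'/\varepsilon_j\to1$.

By the homogeneous case in §4.3, the right side of (10) is at least $|Q'|\mathcal Mf_{\rm hom}(b)$. Let $Q'\uparrow Y$.

**Proof of (U).** Choose $w\in\mathcal W_1$, of period $k$, nearly optimal for $\mathcal Mf_{\rm hom}(b)$. Approximate $b+w$ in $L^p((0,k)^n\times I)$ by a step function $\sum a_i\chi_{K_i}$ on a finite grid of cubes.

For each $i$, choose a trigonometric polynomial $v_i$ nearly optimal for $f_{\rm hom}(a_i)$. By coercivity, the mean of $|v_i|^p$ is at most $C(1+|a_i|^p)$.

By [R, Theorem 1], there is a homogeneous constant-coefficient operator $\mathcal L$, of some order $\ell$, whose symbol has range $\ker\mathbb A(\xi)$ for every $\xi\neq0$. Thus $v_i=\mathcal L\phi_i$ for a trigonometric polynomial $\phi_i$.

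Choose $\eta_i\in C_c^\infty(K_i;[0,1])$ equal to $1$ on most of $K_i$, and extend it $k$-periodically in $y'$. The field
$$z_j=\sum_ih_j^{-\ell}\mathcal L\big(\eta_i\,\phi_i(h_j\,\cdot)\big)=\sum_i\eta_i\,v_i(h_j\,\cdot)+O(1/h_j)$$
is bounded and $\mathcal A$-free, and the error term is uniform. Put
$$u_j(x',t)=(b+w+z_j)(x'/\varepsilon_j,t).$$
This sequence is $\varepsilon_j$-free and equi-integrable. The averages of $z_j$ over cubes of side $h_j^{-1/2}$ tend to zero uniformly, so $u_j\rightharpoonup b$.

In the variable $y=(x'/\varepsilon_j,t)$, the density is $f(h_jy,\cdot)$. The mean of $f(h_jy,a_i+v_i(h_jy))$ over a translate of $K_i$ converges to its periodic mean, uniformly in the translate. By (H), $\limsup|Q|^{-1}F_j(u_j;Q)$ therefore exceeds $\langle\int_If_{\rm hom}(b+w)\,dt\rangle$ by an arbitrarily small amount, if we choose the step function, the $v_i$ and the $\eta_i$ in that order.

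### 4.5 The regime $h=0$

Write $f_0(y',a)=f(y',0,a)$. By equicontinuity in $a$ and dominated convergence,
$$\int_{Y\times I}\sup_{|a|\le R}|f(y',h_jt,a)-f_0(y',a)|\,dy'dt\to0\quad\text{for every }R.\tag{11}$$
So we may replace $f$ by $f_0$ along equi-integrable sequences.

**Proof of (L).** Let $g$ be a homogeneous density satisfying (H), and let $b'\in\mathcal P$. Let $w$ be $\varepsilon$-free on $Y\times I$ with $\varepsilon>0$, and let $\eta\in C_c^\infty(Y;[0,1])$. Test (7) with $\mathcal R_\varepsilon(\eta w)-\langle\mathcal R_\varepsilon(\eta w)\rangle$. By (4) and $\|\langle\eta w\rangle\|_p\le C_\eta\|w\|_{-1}$,
$$\mathcal Mg(b')\le\int_{Y\times I}g(b'+\eta w)+C_\eta(1+\|b'\|_p+\|w\|_p)^{p-1}\big(\varepsilon\|w\|_p+\|w\|_{-1}\big).\tag{12}$$

Apply Lemma 6 to $u_j$. Define
$$Ju=\Big(\int_Iu_+\,dt,\ u_-\Big),\qquad\hat u_j=JS_{\tau_j}u_j,\qquad b_j=J\mathbb E_{\lambda_j}u_j .$$
The field $\hat u_j$ is $0$-free on $\mathbb T\times I$, and $\langle\hat u_j\rangle=\langle u_j\rangle$. On each $\lambda_j$-cube, $b_j$ is an element of $\mathcal P$. By (1),
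$$\|\partial_tS_{\tau_j}u_{j,+}\|_p\le C\varepsilon_j/\tau_j\to0 .$$
Hence $\|\hat u_j-S_{\tau_j}u_j\|_p\to0$, and Lemma 6 gives
$$\|\hat u_j-b_j\|_p+\|\mathbb E_{\mu_j}u_j-b_j\|_p\to0 .\tag{13}$$

On each $\lambda_j$-cube $K$, apply (12) with $\varepsilon=\varepsilon_j/\lambda_j$, with $b'=b_j$, and with $w$ the rescaling of $u_j-b_j$. Take $g=f_0(z'/\delta_j,\cdot)$, integrate over $z'\in K$, and sum over $K$. By (6), (13) and Hölder's inequality, the total error tends to zero. Removing $\eta$ by equi-integrability, as in §4.4, we get
$$\int_Y\Psi(x'/\delta_j,b_j)\,dx'\le\int_{Y\times I}g_j(x',u_j)\,dx+o(1),\qquad g_j(\cdot,a)=\mathbb E_{\lambda_j}[f_0(\cdot/\delta_j,a)].$$

Since $\lambda_j/\delta_j\to0$, the averages $\mathbb E_{\lambda_j/\delta_j}f_0(\cdot,a)$ converge to $f_0(\cdot,a)$ in $L^1(Y)$. By equicontinuity in $a$, they also converge in the sense of (11). The right side above is therefore $F_j(u_j;Y)+o(1)$. By (13),
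$$F_j(u_j;Y)\ge\int_Y\Psi(x'/\delta_j,\hat u_j)\,dx'-o(1)\ge\Phi_0(\langle u_j\rangle)-o(1).$$
Lemma 5 now proves (L).

**Proof of (U).** Choose $w\in\mathcal W_0$, of period $k$, optimal for $\Phi_0(b)$ up to $\sigma/3$. By Lemma 2(a), there are $k$-periodic $w_j\in\mathcal W_{h_j}$ converging strongly to $w$.

Let $\{w^i\}$ be the countable family from §3. Partition $(0,k)^n$ into measurable sets $A_i$ such that $w^i$ is optimal for $\Psi(y',b+w(y',\cdot))$ up to $\sigma/3$ whenever $y'\in A_i$. On the torus of side $k$, put
$$z_j=\mathcal R_{h_j}\Big(\sum_{i\le i_0}\chi_{A_i}(y')\,w^i(y'/h_j,t)\Big).$$
By Lemma 4(a), $z_j$ differs from the sum in parentheses by $o(1)$ in $L^p$. In particular, it is equi-integrable and converges weakly to zero.

The function
$$\gamma_i(y',z')=\int_If_0\big(y',b(t)+w(y',t)+w^i(z',t)\big)\,dt$$
is integrable in $y'$ with values in the continuous periodic functions of $z'$. Hence $\int_{A_i}\gamma_i(y',y'/h_j)\,dy'\to\int_{A_i}\langle\gamma_i(y',\cdot)\rangle\,dy'$.

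Choose $i_0$ so large that $\bigcup_{i>i_0}A_i$ contributes at most $\sigma/3$ to the mean energy of $b+w$. Then
$$\limsup\Big\langle\int_If_0(y',b+w_j+z_j)\,dt\Big\rangle\le\Phi_0(b)+\sigma .$$
The fields $u_j=(b+w_j+z_j)(x'/\delta_j,t)$ are $\varepsilon_j$-free and equi-integrable. Their periods tend to zero and their in-plane means converge weakly to $b$. Thus $u_j\rightharpoonup b$, which proves (U).

This completes the proof of Theorem A. ∎

### 4.6 Proof of the Corollary

Almost every slice $w(\cdot,t)$ of a field in $\mathcal W_1$ is a $t$-independent element of $\mathcal W_0$. So if a density $g$ satisfies (2), then $\mathcal Mg(b)=\int_Ig(b)\,dt$. Conversely, this identity for constant $b$, together with (8), implies (2). Since $\mathcal P\subset\mathcal U_0$, this proves (i).

If $f(y,\cdot)$ is convex, so is $f_{\rm hom}$, and (2) is Jensen's inequality. Likewise $\Psi(y',b)=\int_If(y',0,b)\,dt$. Averaging a competitor over its integer translates reduces its period to $1$ without increasing its energy. This proves (ii). ∎

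### 4.7 Condition (T) cannot be omitted

Let $d=4$, $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$. For complex-valued $u$, put $\mathcal Au=(\partial_{\bar z_1}u,\partial_{\bar z_2}u)$. The symbol is injective, so it has constant rank. Take $f(u)=(|u|^2-1)^2$, $p=4$ and $\omega\subset\{|z_1|<1\}$.

For $|a|<1$, the fields
$$\frac{a+\psi_j}{1+\bar a\psi_j},\qquad\psi_j=\exp\big(i\varepsilon_j^{-1/2}(x_3+i\varepsilon_jt)\big),$$
are $\varepsilon_j$-free, converge weakly to $a$, and have energy tending to zero. A limit of the form $\int_\omega\Phi(u(x',\cdot))\,dx'$ would therefore vanish at $u=z_1\in\mathcal U_0$.

However, $F_j(u_j)\to0$ implies $4|\partial_{z_1}u_j|^2=\Delta_{z_1}|u_j|^2\to0$ in distributions. This excludes $u_j\rightharpoonup z_1$.

## 5. Proof of Theorem B

Let $\beta=-(\mathbb CP)e_d\neq0$ and $H=\beta\otimes e_d$. Then $\mathbb CP:H=-|\beta|^2$. So we can fix $\lambda>0$ with
$$\kappa:=q(H)-q(H+\lambda P)>0 .$$
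Let $\theta=1$ on $(0,\frac12)$ and $\theta=-1$ on $(\frac12,1)$. For small $s>0$, consider the four fields
$$U^\pm=\mathrm{Id}\pm sH,\qquad V^\pm=\mathrm{Id}\pm s\,\theta(t)H .$$
Each is a rescaled gradient for every $j$: if $b(t)$ is its last column, take $y=(x',0)+\varepsilon_j\int_0^tb$. By (W3), at each of the four fields,
$$E^+\le|\omega|s^2q(H)+o(s^2)<\infty.\tag{14}$$

At almost every point, $\{V^+,V^-\}=\{U^+,U^-\}$. A local functional $E\le E^+$ must therefore satisfy
$$E(U^+)+E(U^-)=E(V^+)+E(V^-).\tag{15}$$
We show that wrinkling lowers the energy of $U^+$, whereas nothing lowers the energy of $V^\pm$ at order $s^2$.

**Step 1: wrinkling.** The construction is that of tension-field theory [P], keeping track of the director.

Let $R_\pm$ be the rotations through $\pm\varphi$ in the plane spanned by $e$ and $e_d$, where $\cos\varphi=(1+s\lambda)^{-1}$. Then $\frac12(R_++R_-)=(\mathrm{Id}+s\lambda P)^{-1}$. The matrices
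$$M_\pm=R_\pm(\mathrm{Id}+s\lambda P)U^+$$
have average $U^+$ and fix every vector orthogonal to $e$ and $e_d$. By (W1) and (W3),
$$W(M_\pm)=s^2q(H+\lambda P)+o(s^2).$$
Also $M_\pm\to\mathrm{Id}$ as $s\to0$. So for small $s$, $W$ is bounded near the segment $[M_-,M_+]$.

Choose smooth $\chi_j:\mathbb R\to[0,1]$ with $\chi_j\overset{*}{\rightharpoonup}\frac12$ and $\varepsilon_j\|\chi_j'\|_\infty\to0$. Require also that $\chi_j$ be locally equal to $0$ or $1$ outside sets whose measure tends to zero on bounded intervals. Smoothed square waves of period $\sqrt{\varepsilon_j}$ have these properties. Put $M_j=\chi_jM_++(1-\chi_j)M_-$, $\varrho=x'\cdot e$, and
$$y_j(x',t)=(x',0)-\varrho e+\int_0^\varrho M_j(\tau)e\,d\tau+\varepsilon_jt\,M_j(\varrho)e_d .$$
The rescaled gradient of $y_j$ is $M_j(\varrho)+\varepsilon_jt\,M_j'(\varrho)e_d\otimes e$. It converges weakly to $U^+$ and approaches the segment uniformly. It equals $M_+$ or $M_-$ outside a set of vanishing measure. Hence
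$$E^+(U^+)\le|\omega|s^2\big(q(H)-\kappa\big)+o(s^2).\tag{16}$$

**Step 2: the two-layer fields.** We claim that
$$E^-(V^\pm)\ge|\omega|s^2q(H)-o(s^2).\tag{17}$$
We treat $V^+$. For $V^-$, replace $\theta$ by $-\theta$.

Let $U_j\rightharpoonup V^+$, and pass to a subsequence realizing $\liminf E_j(U_j)$. We may assume $E_j(U_j)\le|\omega|(q(H)+1)s^2$. Below, $C$ is independent of $s$ and of the sequence.

Let $\omega_j$ be the union of the cubes of the $\varepsilon_j$-grid contained in $\omega$, and put $\Omega_j=\omega_j\times I$. Then $|\Omega\setminus\Omega_j|\to0$. In physical coordinates, the part of the film above each such cube is a $d$-dimensional cube.

The rigidity theorem [FJM, Theorem 3.1] states that for each $W^{1,2}$ map $y$ on a cube there is $R\in SO(d)$ with
$$\int|\nabla y-R|^2\le C\int\operatorname{dist}^2(\nabla y,SO(d)),$$
where $C$ does not depend on the size of the cube. With (W2), it gives a piecewise constant $R_j:\omega_j\to SO(d)$, **independent of $t$**, such that
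$$U_j=R_j(\mathrm{Id}+sG_j),\qquad\int_{\Omega_j}|G_j|^2\le C .$$

For a rotation, $|R-\mathrm{Id}|^2=2\operatorname{tr}(\mathrm{Id}-R)$. Therefore
$$\int_{\Omega_j}|R_j-\mathrm{Id}|^2=2\int_{\Omega_j}\operatorname{tr}(\mathrm{Id}-U_j)+2s\int_{\Omega_j}\operatorname{tr}(R_jG_j).$$
The first term on the right tends to zero, because $\int_I\theta=0$. Thus $\limsup_j\|R_j-\mathrm{Id}\|_2\le C\sqrt s$.

Since $R_j$ is independent of $t$, we have $\int_{\Omega_j}\theta R_j=0$. Hence
$$\int_{\Omega_j}\theta R_jG_j=\frac1s\int_{\Omega_j}\theta U_j\longrightarrow|\omega|H .$$
The Cauchy–Schwarz inequality now gives
$$\limsup_j\Big|\int_{\Omega_j}\theta G_j-|\omega|H\Big|\le C\sqrt s.\tag{18}$$

There is a function $\gamma(s)\to0$ such that, for all $G$ and both signs,
$$s^{-2}W(\mathrm{Id}+sG)\ge\pm2\,\mathbb CH:G-q(H)-\gamma(s)|G|^2.\tag{19}$$
For $|G|\le s^{-1/2}$, this follows from (W3) and $q(G\mp H)\ge0$. For $|G|>s^{-1/2}$, it follows from $W\ge0$ and $|G|\le\sqrt s\,|G|^2$.

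Apply (19) to $G_j$ with the sign $\theta(t)$, and integrate. By (W1) and (18),
$$\liminf_js^{-2}E_j(U_j)\ge|\omega|q(H)-C\sqrt s-C\gamma(s).$$
This proves (17).

**Step 3: conclusion.** By (14), (16) and (17), every $E$ between $E^-$ and $E^+$ satisfies
$$E(V^+)+E(V^-)-E(U^+)-E(U^-)\ge\kappa|\omega|s^2-o(s^2).$$
This contradicts (15) for all small $s$. ∎

**When (W4) holds.** By (W2) and (W3), $q$ is positive definite on symmetric matrices. Suppose (W4) fails for the film normal $\nu$. Summing over an orthonormal basis of $\nu^\perp$ gives
$$\pi(\nu):=\mathbb C\big(\mathrm{Id}+(d-2)\,\nu\otimes\nu\big):\nu\otimes\nu=0 .$$
For isotropic or cubic materials, $\mathbb C\,\mathrm{Id}$ is a positive multiple of $\mathrm{Id}$, so $\pi>0$ on the sphere. In general,
$$\sum_i\pi(e_i)=q(\mathrm{Id})+(d-2)\sum_iq(e_i\otimes e_i)>0 .$$
So the polynomial $\pi$ vanishes only on a null subset of the sphere.

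**Condition (W4) cannot be omitted.** Let $d=p=2$, and let $a^\perp$ be the rotation of $a$ through $\pi/2$. The density
$$W(a|b)=(|a|-1)^2+|b-a^\perp|^2$$
satisfies (W1)–(W3) and (H). It has the convex minorant $g(a|b)=(|a|-1)_+^2+|b-a^\perp|^2$, so $\mathcal MW\ge\int_Ig\,dt$.

Equality is immediate if $|a|\ge1$. If $|a|<1$, use (8) with $w=(\phi\,|\,\phi^\perp)$, where $\phi(y_1)$ is periodic, has mean zero, and satisfies $|a+\phi|=1$. By Theorem A, the Γ-limit is the local functional $\int_\Omega g(U)$ on $\mathcal U_0$.
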